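\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\head}[1]{\medskip\textit{#1\,---}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Bose condensation and reentrant dimerization at infinite temperature: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hard-core bosons whose hopping amplitudes are set by the occupations of soft-core bond bosons. For this model Zhang, Chen and Cai found numerical evidence of a condensate at infinite temperature. We prove that Bose-Einstein condensation survives at all sufficiently high temperatures, including $T=\infty$. The proof covers their Hamiltonian in dimensions $d\ge4$ and on a three-dimensional lattice with a basis, and it covers the simple cubic lattice with two or more flavors of bond bosons. We also prove that coherence decays exponentially near the stability threshold, where mean-field theory predicts the strongest condensate. This holds in every dimension and at every temperature, including for the original cubic-lattice model. At high temperature the sites there pair into nearly perfect Bell states. The infinite-temperature condensate is therefore reentrant.
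\end{abstract}
\maketitle

\head{Introduction} Heat eventually destroys every form of order in a lattice system with bounded local interactions. Above a finite temperature even entanglement disappears \cite{Bakshi}. Systems with infinitely many states per site can escape this conclusion. Examples were first found in field theory \cite{Weinberg,Chai}, and Han {\it et al.} identified a general lattice mechanism, entropic order, in which ordering one degree of freedom releases the entropy of another \cite{Han,Huang}.

Entropic order has since been proved for classical models with a discrete symmetry \cite{Andriolo,Mehta}. High-temperature superfluids have been obtained from classical soft rotors in mean-field clusters \cite{Zane} and in continuum field theory \cite{Chowdhury}. For quantum lattice systems, Hsin and Kobayashi gave two exact constructions \cite{Hsin}. One requires commuting projectors. The other takes a limit of the couplings that locks all boson occupations to a common value.

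Zhang, Chen and Cai (ZCC) proposed a quantum model with neither simplification \cite{ZCC}. Its hopping terms do not commute, and its bond occupations fluctuate as much as their mean. Their quantum Monte Carlo (QMC) simulations indicate a Bose-Einstein condensate (BEC) at infinite temperature on the cubic lattice, with one transition at chemical potential $\mu\approx-1.764J$. They interpret it through a mean-field approximation (MFA), whose effective temperature falls to zero at the stability threshold $\mu=-J$. In three dimensions they find only quantitative corrections to this picture.

Here we go beyond these findings in two ways. First, we prove infinite-temperature BEC, in the cases listed in Theorem~\ref{t1}. To our knowledge this is the first proof of continuous symmetry breaking at arbitrarily high temperature in a quantum lattice model with noncommuting terms and fixed couplings. Second, we show that the mean-field phase diagram is qualitatively wrong in three dimensions as well. The limit $\mu\to-J$ is a normal phase of entangled dimers, so the condensate must end at a second transition. For one flavor on the simple cubic lattice we prove the second result but not the first.

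\head{Model and method} Consider a periodic lattice of $N=L^d$ sites, with $L\ge4$ even, and the Hamiltonian
\begin{equation}
H=-\sum_b n_b\,(JK_b+\mu),\qquad K_b=a_i^\dagger a_j+a_j^\dagger a_i .\label{H}
\end{equation}
Here $b=[ij]$ runs over nearest-neighbor bonds, $a_i$ is a hard-core boson, and $n_b$ is the total occupation of $M\ge1$ soft-core modes on $b$. The ZCC model is $M=1$. We take $J>0$ and $\mu<-J$, and set
\[
g=J/|\mu|,\qquad \delta=1-g,\qquad x_b=\beta Jn_b,\qquad \K(x)=\sum_bx_bK_b .
\]
Since the $n_b$ are conserved, Gibbs averages take the form
\begin{equation}
\langle O\rangle=Z^{-1}\,\E\Tr Oe^{\K(x)},\qquad Z=\E\Tr e^{\K(x)} .
\end{equation}
The trace is over the hard-core bosons. Under $\E$ the $x_b$ are independent copies of
\begin{equation}
x=\beta J\sum_{s=1}^M\big\lfloor \xi_s/(\beta|\mu|)\big\rfloor\ \le\ g\sum_{s=1}^M\xi_s ,\label{law}
\end{equation}
where the $\xi_s$ are independent exponential variables of mean one. As $\beta\to0$, $x$ tends to the right-hand side, and by dominated convergence this defines the state at $T=\infty$. We write
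\[
m_k=\E x^k,\qquad r_k=m_k/m_{k+1},\qquad w=\E e^x\le\delta^{-M}.
\]
The order parameter is the condensate fraction $f_c=N^{-2}\sum_{ij}\langle a_i^\dagger a_j\rangle$. Complete proofs are in the supplementary material (SM) below.

\head{Infinite-temperature condensation in three and more dimensions} Our first result is the following.

\begin{theorem}\label{t1}
Let $d\ge3$ and $(d,M)\ne(3,1)$. There are an open interval $\mathcal I\subset(-\infty,-J)$ and a finite $T_0$ such that
\[
\liminf_{L\to\infty}f_c\ge10^{-3}\qquad\text{for all }\mu\in\mathcal I\text{ and }T_0\le T\le\infty .
\]
The same holds for $M=1$ on the three-dimensional lattice $L\times L\times L\times\ell$, for every sufficiently large fixed even $\ell$. At $T=\infty$ the following bounds hold:
\[
\begin{array}{l|c|c}
 & |\mu|/J & \liminf f_c\ \ge\\ \hline
d=3,\ M=2 & 12/5 & 0.0011\\
d=3,\ M\ge3 & M & 0.006\\
d=4,\ M=1 & 2 & 0.01\\
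d\ge4,\ dM\ge5 & 2dM/5 & 0.01\\
d\ge3,\ dM\ge16 & \text{all of }[4,\,dM/4] & 0.016
\end{array}
\]
\end{theorem}

The proof follows the infrared-bound strategy of Refs.~\cite{FSS,DLS,KLS}, which meets two obstacles here. The first is that the couplings $x_b$ can vanish, so there is no minimal stiffness. We average over $x_b$ before applying reflection positivity. The static susceptibility is then bounded as in a uniform system of coupling $m_1=\beta J\,\E n_b$, and in fact somewhat better. This coupling tends to $gM$ as $T\to\infty$.

The second obstacle is that $x_b$ is unbounded, and strong bonds enhance quantum fluctuations. We control them through an exact spectral representation of a single bond, which reduces the problem to an inequality for the moments of a measure on $[-1,1]$.

\head{Loss of the condensate near the stability threshold: breakdown of the mean-field picture} The mean occupation $\langle n_b\rangle$ diverges as $\mu\to-J$. In the MFA this cools the hard-core bosons to their ground state. The exact behavior is very different.

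\begin{theorem}\label{t2}
Let $d\ge1$ and $M\ge1$.

(a) Put $\theta=\min\{\delta^{1/(16d-8)},\,w-1\}$. There is a constant $C$, depending only on $d$ and $M$, such that for all $L$ and $0<T\le\infty$, $C\theta\le1/2$ implies
\begin{equation}
0\le\langle a_i^\dagger a_j\rangle\le C(C\theta)^{|i-j|-1}\qquad(i\ne j),\label{decay}
\end{equation}
where $|i-j|$ is the graph distance. The relative change of $Z$ under any phase twist of the boundary conditions is then at most $CN(C\theta)^{L-2}$.

(b) Let $\Theta_b$ be the projector onto $x_b>\delta^{-1/2}$. As $\mu\to-J$, uniformly in $L$ and in $J\le T\le\infty$,
\begin{equation}
\langle\Theta_b\rangle\to\frac1{2d},\qquad \langle\Theta_bK_b\rangle\to\frac1{2d}.\label{bell}
\end{equation}
\end{theorem}

The parameter $\theta$ is small in three situations: for large $|\mu|$ at any temperature, for low temperature at fixed $\mu$, and for $\mu$ close to $-J$ at any temperature. For the hypercubic lattices of Theorem~\ref{t1}, increasing $\mu$ at $T=\infty$ therefore produces a normal phase, a condensate, and a normal phase again. At fixed $\mu\in\mathcal I$ the condensate appears on heating and never melts.

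For $(d,M)=(3,1)$, the condensate seen in QMC must likewise end at some $\mu$ strictly below $-J$. In two dimensions, Eq.~(\ref{decay}) proves the absence of a quasi-superfluid near $\mu=-J$, which ZCC inferred numerically. We have not optimized $C$, and the window near $-J$ covered by the proof is very narrow.

Part (b) identifies the new regime. The eigenvalue $K_b=1$ belongs only to the Bell state $(|01\rangle+|10\rangle)/\sqrt2$. By Eq.~(\ref{bell}), each site has on average one heavily occupied bond, and that bond carries a Bell pair with fidelity tending to one. Since measuring the $n_b$ cannot entangle a separable state, the Gibbs state is entangled at arbitrarily high temperature.

The mechanism is the monogamy of entanglement. A bond mode becomes soft only when $K_b=1$, and two bonds sharing a site cannot both achieve this. A dimer gains the divergent entropy $M\ln(1/\delta)$, whereas a state that spreads its coherence evenly gains a bounded amount per bond. The MFA misses this because it makes all occupations equal.

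\head{Discussion and generalization} The proof of Eq.~(\ref{decay}) uses no lattice symmetry and applies to any graph of bounded degree, with constants depending on the degree.

ZCC also asked whether their spinful fermionic version of Eq.~(\ref{H}) can superconduct. Wick's theorem excludes this. At fixed $\{n_b\}$ the fermions are free, so their two-body density matrix is the antisymmetrized square of a one-body density matrix with eigenvalues at most one. Its norm is thus bounded independently of $N$. The bound survives the average over $\{n_b\}$, so there is no off-diagonal long-range order in the sense of Yang \cite{Yang}.

\head{Conclusion and outlook} Bond bosons can sustain a quantum condensate at infinite temperature, but making them too soft destroys it in favor of local Bell pairs. Condensation for one flavor on the simple cubic lattice still rests on the simulations of Ref.~\cite{ZCC}, because our constants are not sharp enough for that case. The order of the second transition and the spatial arrangement of the dimers are also open. Both are accessible to sign-free QMC at $\mu$ close to $-J$.

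\section*{Supplementary material}

\subsection*{I. A positive expansion}

Expanding the exponential gives
\begin{equation}
\Tr Oe^{\K(x)}=\sum_{k}\omega_O(k)\prod_b\frac{x_b^{k_b}}{k_b!}.\label{exp}
\end{equation}
Here $\omega_O(k)$ is the trace of $O$ times a product containing $k_b$ factors $K_b$ for each $b$, averaged over all orderings of the product. For $O=1$, $a_i^\dagger a_j$ or $K_b$, all matrices involved have nonnegative entries in the occupation basis and norm at most one. Hence $0\le\omega_O(k)\le2^N$. Taking $O=1$ defines a joint probability law for $(x,k)$, whose averages we also denote by $\langle\cdot\rangle$.

In terms of Pauli matrices, $K_b=\frac12(\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j)$ and $\langle a_i^\dagger a_j\rangle=\frac12\langle\sigma_i^x\sigma_j^x\rangle$. We use the standard inequality (see Ref.~\cite{BU})
\begin{equation}
-\Tr\sigma_i^z\sigma_j^ze^{\K(x)}\le\Tr K_be^{\K(x)},\qquad b=[ij].\label{zz}
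\end{equation}
To check it, rotate $(\sigma^x,\sigma^y,\sigma^z)\to(\sigma^z,\sigma^x,\sigma^y)$. Both $e^{\K}$ and $\sigma^y_i\sigma^y_j+\sigma^z_i\sigma^z_j$ become matrices with nonnegative entries, so the trace of their product is nonnegative. By $U(1)$ symmetry, $\sigma^y_i\sigma^y_j$ and $K_b$ have the same expectation.

\subsection*{II. The infrared bound}

Let $\chi(p)$ be the Fourier transform of the Duhamel function
\[
\chi_{ij}=Z^{-1}\E\int_0^1\!d\tau\,\Tr\sigma_i^xe^{\tau\K}\sigma_j^xe^{(1-\tau)\K}.
\]
Put $\gamma_p=d^{-1}\sum_\nu\cos p_\nu$ and $\bar r=\langle r_{k_b}\rangle$. Moments are log-convex, so $r_k$ is nonincreasing and $\bar r\le1/m_1$.

\begin{lemma}\label{ir}
For $p\neq0$, $\ \chi(p)\le\bar r/[d(1-\gamma_p)]$.
\end{lemma}

The reflection argument below is that of Refs.~\cite{FSS,DLS}. Reflection positivity was applied to non-Gaussian bond weights in Ref.~\cite{SS} and to annealed site dilution in Ref.~\cite{KL}. For $M=1$ and $T=\infty$, our bond space is the Drury-Arveson space, where the commutator (\ref{comm}) is familiar \cite{Arveson}.

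\begin{proof}
\emph{Bond space.} After a spin rotation, $K_b=\frac12\sum_{\alpha=1,2}s_i^\alpha s_j^\alpha$ with the real matrices $s^1=\sigma^x$ and $s^2=\sigma^z$. Give $\Omega=[0,1]\times\{1,2\}$ the uniform probability measure. Let $\mathcal F$ be the real Hilbert space of sequences $u=(u_k)_{k\ge0}$ of symmetric functions on $\Omega^k$, with
\[
\|u\|^2=\sum_k\frac{m_k}{k!}\int_{\Omega^k}u_k^2 .
\]
Define $\Phi\in\mathcal F^{\otimes2d}$ as follows. Its value on $2d$ lists of points $(\tau,\alpha)$ is the single-site trace of the product of all the $s^\alpha$, ordered by $\tau$. It is real and symmetric in its $2d$ legs, and $\|\Phi\|^2\le4w^{2d}<\infty$.

Generate the orderings in Eq.~(\ref{exp}) by independent uniform times, and average over $x$. This shows that $Z$ is the contraction, along the bonds, of one tensor $\Phi$ per site.

Define $(Qu)_k(\cdot)=\int_0^1u_{k+1}(\cdot,(\tau,1))\,d\tau$. Applied to any leg of the tensor at site $i$, $Q$ inserts $\bar s_i=\int_0^1s_i^1(\tau)d\tau$ into the ordered trace. Two insertions $\bar s_i\bar s_j$ give the contraction $Z\chi_{ij}$.

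The map $u_k\mapsto\sqrt{m_k/k!}\,u_k$ is an isometry onto ordinary Fock space. It turns $Q$ into $\sqrt{2r_{\hat k}}\,c$, where $\hat k$ is the number operator and $c$ annihilates the normalized mode $\sqrt2\,\delta_{\alpha1}$. Since $x$ has an exponential tail, $r_k\le m_{k+1}^{-1/(k+1)}=O(1/k)$, so $Q$ is bounded. Moreover,
\begin{equation}
[Q,Q^\dagger]=2r_{\hat k}-2(r_{\hat k-1}-r_{\hat k})\,c^\dagger c\ \le\ 2r_{\hat k},\label{comm}
\end{equation}
where the second term is zero on the vacuum.

\emph{Reflection.} For real $h_{ij}=-h_{ji}$, let $Z(h)$ be the contraction with $U_{ij}=\exp[h_{ij}(Q^\dagger-Q)]$ inserted between the tensors at $i$ and $j$. These operators are orthogonal, and $U_{ji}=U_{ij}^\dagger$.

Cut the torus into mirror halves by planes bisecting bonds. Then $Z(h)=(\Psi_-,U\Psi_+)$, where $\Psi_\pm$ are the contractions of the halves and $U$ is the tensor product of the $U_{ij}$ on the cut bonds. Therefore
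\[
|Z(h)|^2\le\|\Psi_-\|^2\|\Psi_+\|^2=Z(h^-)Z(h^+),
\]
where $h^\pm$ copies one half onto the other and vanishes on the cut bonds.

Let $h$ range over any finite symmetric set of values containing $0$, and choose a maximizer of $|Z(h)|$ with the most zero entries. If some entry were nonzero, cut through that bond. Both $h^\pm$ would be maximizers, and one would have more zeros. Hence $Z(h)\le Z(0)$ for all $h$.

\emph{Second order.} We have
\[
(Q^\dagger-Q)^2=Q^{\dagger2}-2Q^\dagger Q+Q^2-[Q,Q^\dagger].
\]
In normal-ordered terms on the bond $[ij]$, $Q^\dagger$ inserts $\bar s_i$ and $Q$ inserts $\bar s_j$. The inequality $\partial_t^2Z(th)|_{t=0}\le0$ thus reads
\[
\Big\langle\Big[\sum_{[ij]}h_{ij}(\bar s_i-\bar s_j)\Big]^2\Big\rangle
\le\sum_{[ij]}h_{ij}^2\,\langle[Q,Q^\dagger]\rangle_{[ij]}\le2\bar r\sum_{[ij]}h_{ij}^2 .
\]
The last step uses Eq.~(\ref{comm}). It is valid because a positive operator $P$ inserted on one bond gives $(\Psi,P\Psi)\ge0$, as is seen by cutting through that bond. Now take $h_{ij}=\phi_i-\phi_j$, with $\phi_j=\cos(p\cdot j)$. With $\Delta_p=2d(1-\gamma_p)$, the result is $\Delta_p^2\chi(p)\le2\bar r\Delta_p$.
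\end{proof}

\subsection*{III. Proof of Theorem \ref{t1}}

\emph{1. Sum rule.} Let $\sigma_p=N^{-1/2}\sum_je^{ip\cdot j}\sigma^x_j$, and define
\[
G(p)=\langle\sigma_p^\dagger\sigma_p\rangle,\qquad \mathcal C(p)=\langle[\sigma_p^\dagger,[-\K,\sigma_p]]\rangle,\qquad
\varepsilon=\langle K_b\rangle,\qquad\kappa=\langle x_bK_b\rangle .
\]
The Pauli algebra gives $\mathcal C(p)=4d(\kappa+\gamma_p\zeta)$ with $\zeta=-\langle x_b\sigma_i^z\sigma_j^z\rangle$, and $\zeta\le\kappa$ by Eq.~(\ref{zz}).

In the eigenbasis of $\K(x)$, the quantities $G$, $\chi$ and $\mathcal C$ are the integrals of $u\coth u$, $1$ and $4u^2$ against a common positive measure, where $2u$ is a difference of eigenvalues \cite{FB,DLS}. This remains true after averaging over $x$. So any bound
\begin{equation}
u\coth u\le\alpha_0+\alpha_1u^2\label{tan}
\end{equation}
implies $G\le\alpha_0\chi+\alpha_1\mathcal C/4$.

As in Ref.~\cite{KLS}, we use a sum rule that involves the bond energy, here $N^{-1}\sum_p(1+\gamma_p)G(p)=1+\varepsilon$. The term $p=0$ equals $4f_c$. Applying Lemma~\ref{ir} to the other terms, with $\mathcal C(0)\ge0$ and $N^{-1}\sum_p\gamma_p^2=1/2d$, gives
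\begin{equation}
4f_c\ge\Gamma-o(1),\qquad \Gamma=1+\varepsilon-A\bar r-B\kappa ,\label{crit}
\end{equation}
as $L\to\infty$. Here $B=\alpha_1(d+\frac12)$, $A$ is any number at least $\alpha_0(2I_d-1)/d$, and $I_d=\int\frac{d^dp}{(2\pi)^d}(1-\gamma_p)^{-1}$.

The values $I_3=1.516386\ldots$ and $I_4=1.239467\ldots$ are classical \cite{Watson}. By Jensen's inequality $I_d$ decreases with $d$, since $\gamma_p$ in $d+1$ dimensions is an average of $d$-dimensional ones.

The function $u\coth u=1+\sum_{n\ge1}2u^2/(u^2+n^2\pi^2)$ is concave in $u^2$. Its tangent at $u^2=4$ has intercept $1.1893\ldots$ and slope $0.2213\ldots$. Unless stated otherwise we therefore use $(\alpha_0,\alpha_1)=(1.19,\,2/9)$, so that
\[
B=\frac{2d+1}9,\qquad A=0.807\quad(d=3),\qquad A=\frac{1.76}d\quad(d\ge4).
\]

\emph{2. One bond.} Let $F(t)$ be the average of $\Tr e^{\K}$ over all couplings except $x_b=t$, normalized by $F(0)=1$. Stahl's theorem states that, for Hermitian matrices $R$ and $K$,
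\[
\Tr e^{R+tK}=\int e^{t\lambda}\,d\nu(\lambda),
\]
with a positive measure $\nu$ supported between the extreme eigenvalues of $K$ \cite{Stahl}. Hence $F(t)=\int e^{t\lambda}d\nu$ for a probability measure $\nu$ on $[-1,1]$. Its moments $f_k$ are nonnegative by Eq.~(\ref{exp}).

A Duhamel function is bounded by the equal-time one, and $K_b^2=(1-\sigma_i^z\sigma_j^z)/2$. Equation~(\ref{zz}) thus gives $2F''\le F+F'$, that is,
\begin{equation}
\int(1+\lambda-2\lambda^2)e^{t\lambda}d\nu\ge0\qquad(t\ge0).\label{ode}
\end{equation}
Taking $t=0$ and using $|\lambda|\le1$,
\begin{equation}
0\le f_k\le f_2\le(1+f_1)/2\qquad(k\ge2).\label{mom}
\end{equation}
Let $Y=\E F(x)=\sum_km_kf_k/k!\ge1$. Then $\varepsilon=\E F'(x)/Y$, $\kappa=\E[xF'(x)]/Y$ and $\Pr(k_b=k)=m_kf_k/(k!Y)$. Consequently
\begin{equation}
\Gamma=\frac1Y\sum_kc_kf_k,\qquad c_k=\frac{m_k}{k!}\big(1+kr_{k-1}-Ar_k-Bk\big),\label{ck}
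\end{equation}
with $kr_{k-1}=0$ at $k=0$. Steps 3 and 4 bound $\Gamma$ at $T=\infty$, using only $f_k\ge0$ and Eq.~(\ref{ode}). At that temperature
\[
m_k=g^kM(M+1)\cdots(M+k-1),\qquad r_k=\frac1{g(k+M)},\qquad \E e^{\lambda x}=(1-g\lambda)^{-M}.
\]

\emph{3. The generic cases.} Let a bracket $[\cdot]$ denote the average over the probability measure proportional to $(1-g\lambda)^{-M}d\nu$. Then $\varepsilon=[\lambda]\ge0$ and $\kappa=m_1[\lambda/(1-g\lambda)]$. With $D=1-g/2-g^2/2$, we have the identity
\[
\frac{D\lambda}{1-g\lambda}=\lambda+\frac g2-\frac g2\,\frac{1+\lambda-2\lambda^2}{1-g\lambda}.
\]
The last fraction has nonnegative average: set $t=x$ in Eq.~(\ref{ode}), multiply by $x$, and apply $\E$. Therefore $D\kappa\le m_1(\varepsilon+g/2)$, and
\begin{equation}
Bm_1\le D\quad\Longrightarrow\quad\Gamma\ge1-A/m_1-g/2 .
\end{equation}
We apply this three times.

(i) For $d=3$, $M\ge3$ and $g=1/M$, we have $m_1=1$ and $Bm_1=7/9\le D$. So $\Gamma\ge1-0.807-1/6>0.026$.

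(ii) For $d\ge4$ and $g=5/(2dM)\le1/2$, we have $Bm_1\le5/8\le D$. So $\Gamma\ge1-0.704-1/4=0.046$.

(iii) For $g\le1/4$ and $dm_1\ge4$, we have $D\ge27/32$. Since $u\coth u\le\sqrt{1+u^2}$, Eq.~(\ref{tan}) holds for any $\alpha_1>0$ with $\alpha_0=\alpha_1+1/(4\alpha_1)$. Choose $\alpha_1$ so that $Bm_1=27/32$. We can then take
\[
\frac A{m_1}\le2.033\Big(\frac{27}{512}+\frac{28}{81}\Big)<0.81,
\]
and $\Gamma>0.065$.

\emph{4. The cases $(d,M)=(4,1)$ and $(3,2)$.} We evaluate Eq.~(\ref{ck}) directly. The sum of all coefficients is
\[
\sum_kc_k=2w-\frac{BMgw}{1-g}-A\sum_k\frac{m_kr_k}{k!}.
\]
The last series equals $-g^{-2}\ln(1-g)$ for $M=1$, and $[g(1-g)]^{-1}+g^{-3}[g+\ln(1-g)]$ for $M=2$. To the digits shown,
\[
\begin{array}{c|c|c|c|c|c|c|c}
(d,M)&g&w&c_0&c_1&c_2&c_3&\sum_kc_k\\ \hline
(4,1)&1/2&2&0.12&0.78&0.17667&-0.02750&0.78006\\
(3,2)&5/12&144/49&0.0316&0.64718&0.29179&0.02295&0.65672
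\end{array}
\]
In both cases $c_k<0$ for $k\ge4$. Indeed, $c_k$ has the sign of $3-k-0.88/(k+1)$ in the first case, and of $1+2.4k/(k+1)-1.9368/(k+2)-7k/9$ in the second.

Put $s=c_2+\sum_{k\ge3}\min(c_k,0)$. The table gives $-0.12<s<0$ in the first case and $-0.0451<s<0$ in the second. By Eq.~(\ref{mom}), together with $c_1\ge c_0$ and $f_1\le1$,
\[
\sum_kc_kf_k\ge c_0+c_1f_1+sf_2\ge\Big(c_0+\frac s2\Big)(1+f_1),\qquad Y\le\frac{1+w}2(1+f_1).
\]
Hence $\Gamma\ge(2c_0+s)/(1+w)$. This exceeds $0.04$ in the first case and $0.0045$ in the second. Equation~(\ref{crit}) now gives every entry of the table in Theorem~\ref{t1}.

\emph{5. Finite temperature.} By Eq.~(\ref{law}), each $m_k$ is continuous in $(\beta,\mu)$ at $\beta=0$, and $m_k/k!$ and $c_k$ decay geometrically, uniformly near that point. Since $0\le f_k\le1$ and $Y\ge1$, the right side of Eq.~(\ref{ck}) is continuous there, uniformly over all measures with $f_k\ge0$ that obey Eq.~(\ref{ode}). This class of measures does not depend on $\beta$, $\mu$ or $L$. The bound $\Gamma>0.004$ therefore persists in a neighborhood, which gives $\mathcal I$ and $T_0$.

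\emph{6. The lattice $L^3\times\ell$.} Sections I and II apply with $d=4$, but $\varepsilon,\kappa,\bar r$ now depend on the direction $\nu$ of the bond. With $\epsilon_\nu=1-\cos p_\nu$ and $\epsilon=\sum_\nu\epsilon_\nu$, the proof of Lemma~\ref{ir} gives $\chi(p)\le\sum_\nu\bar r_\nu\epsilon_\nu/\epsilon^2$. Step 1 becomes
\[
4f_c\ge\frac14\sum_\nu(1+\varepsilon_\nu-A_\nu\bar r_\nu-B\kappa_\nu),\qquad
A_\nu=\frac{4\alpha_0}N\sum_{p\ne0}\frac{(1+\gamma_p)\epsilon_\nu}{\epsilon^2}.
\]
The summand is at most $2/(\epsilon_1+\epsilon_2+\epsilon_3)$, which is integrable in three dimensions. As $L\to\infty$ and then $\ell\to\infty$, each $A_\nu$ tends to $\alpha_0(2I_4-1)/4<0.44$. Steps 4 and 5 then apply to each direction separately. \qed

\subsection*{IV. Proof of Theorem \ref{t2}}

Throughout, $C$ denotes constants that depend only on $d$ and $M$.

\emph{1. Clusters.} Call a bond active if $k_b\ge1$. The connected components of the graph of active bonds are the clusters, and the weights in Eq.~(\ref{exp}) factorize over them.

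For a set $V$ of sites, let $Z_V$ be the partition function of the induced subgraph. Let $z_O(V)$ be the part of $\E\Tr_VOe^{\K}$ in which the active bonds connect all of $V$. Because all terms are nonnegative,
\[
Z\ge Z_VZ_{V^c},\qquad Z_V\ge w^{|\M|}\quad\text{for every matching }\M\text{ in }V .
\]
The second bound uses $\Tr e^{xK_b}\ge e^x$. Number conservation makes $a_i^\dagger a_j$ vanish unless $i$ and $j$ lie in the same cluster. Therefore
\begin{equation}
\Pr(V\text{ is a cluster})\le\frac{z_1(V)}{Z_V},\qquad
\langle a_i^\dagger a_j\rangle\le\sum_{V\ni i,j}\frac{z_{a_i^\dagger a_j}(V)}{Z_V}.\label{cl}
\end{equation}

\begin{lemma}\label{clb}
Let $V$ be connected, $n=|V|\ge2$, and $O=1$ or $a_i^\dagger a_j$. If $\theta\le1/2$, then $z_O(V)\le C^n\theta^{n-2}Z_V$.
\end{lemma}

\begin{proof}
There are at most $dn$ bonds in $V$, and at least $n-1$ of them are active. If $\theta=w-1$, the bound $\omega_O\le2^n$ gives $z_O(V)\le2^{(d+1)n}(w-1)^{n-1}$, which suffices. It remains to treat $\theta=\delta^{1/(4q)}$, where $q=4d-2$ is the number of bonds adjacent to a given bond. In this case $g\ge1/2$.

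Fix $x$. Go through the bonds of $V$ in decreasing order of $x_b$, breaking ties by a fixed rule. Accept a bond whenever it touches no bond accepted earlier. This gives a matching $\M$. Each $b\notin\M$ touches some $m(b)\in\M$ with $x_{m(b)}\ge x_b$, and the map $b\mapsto m(b)$ is at most $q$-to-one.

For adjacent bonds $m$ and $b$, diagonalizing the three-site chain gives $\|uK_m+vK_b\|=\sqrt{u^2+v^2}$. Split each term $x_mK_m$, $m\in\M$, into $q$ equal parts, and pair each $b\notin\M$ with one part of $m(b)$. For any $y\ge0$ that agrees with $x$ on $\M$, this yields
\begin{equation}
\|\K(y)\|\le\sum_{m\in\M}x_m+\sum_{b\notin\M}\Big(\sqrt{u_b^2+y_b^2}-u_b\Big),\qquad u_b=\frac{x_{m(b)}}q\ge\frac{x_b}q .\label{mono}
\end{equation}
The term in parentheses decreases with $u_b$, so for $y_b=x_b$ it is at most $(1-\frac1{2q})x_b$. For $y_b=\sqrt{u_bx_b}$ it is at most $x_b/2$, and so obeys the same bound.

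If $k$ connects $V$, at least $n/2-1$ active bonds lie outside $\M$. Among them there is a set $S$ on which $m(\cdot)$ is injective, with $|S|\ge(n-2)/(2q)$. Fix such a set $S$. We may assume $x_b>0$ on $S$, since otherwise the terms in which all of $S$ is active vanish. Put
\[
t_b=\max\big(1,\sqrt{u_b/x_b}\big),\qquad y_b=t_bx_b\ \ (b\in S),\qquad y_b=x_b\ \ (b\notin S).
\]
Replacing $x$ by $y$ does not decrease any term of Eq.~(\ref{exp}). It multiplies each term in which all of $S$ is active by at least $\prod_St_b$. By Eq.~(\ref{mono}), the sum of those terms is at most
\begin{equation}
2^ne^{\|\K(y)\|}\prod_{b\in S}t_b^{-1}\le2^n\prod_{m\in\M}e^{x_m}\prod_{b\notin\M}e^{(1-1/2q)x_b}\prod_{b\in S}\sqrt{\frac{qx_b}{x_{m(b)}}}.\label{prod}
\end{equation}
There are at most $(q+2)^{dn}$ choices of $\M$, $S$ and $m|_S$. Sum over all of them, dropping every constraint on $x$ except $x_{m(b)}>0$ for $b\in S$. The expectation then factorizes over bonds.

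By Eq.~(\ref{law}), a bond outside $\M$ contributes at most $\E[(1+\sqrt{qx})e^{(1-1/2q)x}]\le C$. A bond in $\M\setminus m(S)$ contributes $w$. A bond in $m(S)$ contributes
\begin{equation}
\E[e^xx^{-1/2};\,x>0]\le M\sqrt{\pi\delta/g}\;w .\label{gain}
\end{equation}
To see this, note that under the tilted law $e^xd\E/w$ the occupation of each flavor is geometric with ratio $e^{-\eta}$, where $\eta=\beta J\delta/g$. If $x>0$, some flavor is occupied, and each flavor contributes at most
\[
(1-e^{-\eta})\sum_{l\ge1}\frac{e^{-\eta l}}{\sqrt{\beta Jl}}\le\frac{\eta}{\sqrt{\beta J}}\int_0^\infty\frac{e^{-\eta l}}{\sqrt l}\,dl=\sqrt{\pi\delta/g}.
\]
The case $T=\infty$ follows by Fatou's lemma. Finally, $w^{|\M|}\le Z_V$ and $\delta^{|S|/2}\le\theta^{n-2}$, which proves the lemma.
\end{proof}

\emph{2. Part (a).} At most $C^n$ connected sets of $n$ sites contain a given site, and a set containing $i$ and $j$ has $n\ge|i-j|+1$. Summing the geometric series in Eq.~(\ref{cl}) gives Eq.~(\ref{decay}). In the same way, for $n\ge2$,
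\begin{equation}
\Pr(\text{the cluster of $i$ has at least $n$ sites})\le C(C\theta)^{n-2}.\label{tail}
\end{equation}
A twist multiplies each occupation-basis term of the expansion by a phase. This phase is trivial unless a cluster winds around the torus, which requires at least $L$ sites. The bound on the twist follows from Eq.~(\ref{tail}).

\emph{3. Part (b).} For $T\ge J$ and $g\ge1/2$ we have $w\ge1/(C\delta)$. The argument leading to Eq.~(\ref{prod}), with $S$ empty, needs no connectivity. It gives $Z_V\le C^{|V|}w^{|V|/2}$ for every set $V$. A perfect matching gives $Z\ge w^{N/2}$.

Let $n_0$ be the number of one-site clusters. All sites of a set $U$ are such clusters with probability $2^{|U|}Z_{U^c}/Z\le C^Nw^{-|U|/2}$. Multiplying by $w^{|U|/2}$ and summing over $U$ gives $\langle(1+\sqrt w)^{n_0}\rangle\le C^N$. By Jensen's inequality,
\[
\langle n_0\rangle/N\le C/\ln w\to0 .
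\]
By Eq.~(\ref{tail}), clusters of three or more sites also have vanishing density. By lattice symmetry, the probability $p_b$ that the ends of $b$ form a two-site cluster tends to $1/2d$.

Given $k_b=0$, the variable $x_b$ has its original law (\ref{law}), and $\E\Theta_b\le M\sqrt\delta$. Hence $\langle\Theta_b\rangle\le p_b+o(1)$. In the other direction, keeping only the terms in which $b$ is a two-site cluster gives
\[
\langle\Theta_b\rangle\ge\langle\Theta_bK_b\rangle\ge p_b\,\frac{\E[2\Theta_b\sinh x_b]}{\E[2\cosh x_b-2]}\ge p_b\,\frac{\E[\Theta_be^{x_b}]-1}{w}.
\]
Under the tilted law, $x\le\delta^{-1/2}$ has probability at most $(\sqrt\delta+\delta)/g$. The last fraction therefore tends to one, which proves Eq.~(\ref{bell}). \qed

\end{document}
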